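\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}

\title{A Darboux invariant of the rational potentials\\ with sextic growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gibbons and Veselov showed that a monodromy-free rational potential with
sextic growth need not have a quasi-rational eigenfunction, and that even
when it has one, it need not be a Darboux transform of a quasi-exactly
solvable potential $x^6-\nu x^2+l(l+1)/x^2$. We give a short proof of their
theorem. The main observation is that for
$V=x^6-\nu x^2+c\,x^{-2}+\dots$ at infinity, the number $\nu^2+12c$ is
preserved by all rational Darboux transformations. This replaces the
classification of the quasi-polynomial eigenfunctions and the analysis of
their Wronskians.
\end{abstract}

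\section{Introduction}

Let $V(x)$ be a rational function and $D=d/dx$. The potential $V$ is called
{\it monodromy-free} if, whatever the value of $\lambda\in\mathbb C$, every
solution of the Schr\"odinger equation
\begin{equation}\label{sch}
(-D^2+V(x))\psi=\lambda\psi
\end{equation}
is meromorphic in the complex plane.

For slow growth at infinity the Darboux transformation accounts for all such
potentials. Those which decay come from $V=0$, by a theorem of Duistermaat
and Gr\"unbaum \cite{DG}, and those with quadratic growth come from the
harmonic oscillator, by a theorem of Oblomkov \cite{Ob}. A recent
classification of this kind, for Fuchsian operators with a polynomial weight,
is due to Grigorev and Mukhin \cite{GM}.

Gibbons and Veselov \cite{GV} discovered that the sextic case is different.
To state their result, denote by $\mathbf E$ the class of {\it even}
potentials
\begin{equation}\label{class}
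V=x^6-\nu x^2+\sum_{i=1}^N\frac{k_i(k_i+1)}{(x-x_i)^2},\qquad N\ge0,
\end{equation}
with distinct $x_i$ and positive integer {\it multiplicities} $k_i$. A
regular point has multiplicity $0$. The natural starting points for the
Darboux transformations are Turbiner's quasi-exactly solvable potentials
\cite{Turb}
\[
V_{\nu,l}=x^6-\nu x^2+\frac{l(l+1)}{x^2}.
\]
We call two potentials {\it partners} if
\begin{equation}\label{partners}
V=f^2+f'+\lambda_0,\qquad \tilde V=f^2-f'+\lambda_0
\end{equation}
for some rational function $f$ and constant $\lambda_0$. The change $f\to-f$
shows that this relation is symmetric. Potentials joined by a finite chain of
partners are {\it Darboux equivalent}. There are three sets to compare:
\begin{itemize}
\item $\mathbf M$ consists of the monodromy-free potentials in $\mathbf E$;
\item $\mathbf S$ consists of the potentials in $\mathbf E$ with a
{\it quasi-rational} eigenfunction, that is, a solution of (\ref{sch}) of the
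form $\psi=R(x)\exp(\pm x^4/4)$ with $R\ne0$ rational;
\item $\mathbf D$ consists of the potentials Darboux equivalent to some
$V_{\nu,l}\in\mathbf S$.
\end{itemize}
In \cite{GV} the set $\mathbf D$ is described by Wronskians. We check in
section 2 that all those potentials are covered by the definition above.

The inclusion of $\mathbf S$ in $\mathbf M$ is proved in
\cite[section 6]{GV} under the assumption that $\psi$ has a simple pole at
each non-zero $x_i$. We write $\mathbf S_0\subset\mathbf S$ for the set of
potentials which have such an eigenfunction. An example in section 4 shows
that the assumption cannot be dropped.

\begin{theorem}[Gibbons--Veselov]\label{main}
\
\begin{enumerate}
\item[(i)] $\mathbf D\subset\mathbf S$, $\mathbf S_0\subset\mathbf M$ and
$\mathbf D\subset\mathbf M$.
\item[(ii)] Some potential in $\mathbf M$ with odd integer $\nu$ does not
belong to $\mathbf S$.
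\item[(iii)] Some potential in $\mathbf S_0$ with odd integer $\nu$ is not
Darboux equivalent to any $V_{\nu',l'}$ with $\nu',l'\in\mathbb C$.
\end{enumerate}
In particular
$\mathbf D\subsetneq\mathbf S\cap\mathbf M\subsetneq\mathbf M$, and the
inclusions remain proper if only odd integers $\nu$ are allowed.
\end{theorem}

The substantial part is (iii). The proof in \cite{GV} goes through an
explicit description of $\mathbf D$. The quasi-polynomial eigenfunctions of
$V_{\nu,l}$ are found from a three-term recurrence, and the degrees of their
Wronskians and the orders at zero are computed, using the distinctness of the
eigenvalues. The parameters are then followed through four families related
by two dualities.

Here we do not describe $\mathbf D$ at all. One coefficient of the Riccati
equation at infinity gives a conserved quantity (section 3), and (iii) reduces
to the fact that $57$ and $33$ are not squares. The locus equations are not
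needed either. The potentials which we use for (ii) and (iii) are taken from
\cite{GV}, and the facts in section 2 are of a standard kind (cf.\
\cite{Darb,DG}). What we add is the invariant and its use. The proof is
complete at the end of the example in section 5, and no result of \cite{GV}
is assumed.

\section{Rational Darboux transformations}

Let $V\in\mathbf E$ and let $f$ be a rational solution of the Riccati equation
\begin{equation}\label{ric}
f^2+f'=V-\lambda_0.
\end{equation}
A multiple pole of $f$ would give the left-hand side a pole of order at least
$4$, so the poles of $f$ are simple. If $V$ has multiplicity $k$ at a point,
the residue $r$ of $f$ there satisfies $r(r-1)=k(k+1)$, so $r$ is one of the
integers $-k$, $k+1$. At infinity $f$ must have degree $3$. Then
$f^2=x^6+O(x^2)$, whence $f=\epsilon x^3+O(x^{-1})$ with $\epsilon=\pm1$. Thus
\begin{equation}\label{f}
f=\epsilon x^3+\sum_j\frac{r_j}{x-z_j},\qquad r_j\in\mathbb Z,
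\end{equation}
is the logarithmic derivative of the quasi-rational eigenfunction
\[
\psi=\prod_j(x-z_j)^{r_j}\exp(\epsilon x^4/4).
\]
Conversely, the logarithmic derivative of a quasi-rational eigenfunction is a
rational solution of (\ref{ric}).

The function $f$ is odd. Indeed, $h(x)=-f(-x)$ also solves (\ref{ric}), so
$g=f-h$ satisfies $g'=-(f+h)g$. Here $f+h\sim2\epsilon x^3$, while
$g'/g\to0$ at infinity for any non-zero rational $g$. Hence $g=0$.

The partner $\tilde V=V-2f'$ is therefore even, and by (\ref{f}) it equals
\begin{equation}\label{tilde}
\tilde V=x^6-(\nu+6\epsilon)x^2+\sum_j\frac{r_j(r_j+1)}{(x-z_j)^2}.
\end{equation}
So $\tilde V\in\mathbf E$, and $\tilde V$ has a partner, namely $V$. We have
proved the following.

\begin{prop}\label{closed}
A potential in $\mathbf E$ has a partner if and only if it belongs to
$\mathbf S$. All its partners then belong to $\mathbf S$ as well.
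\end{prop}

The poles of a potential in $\mathbf E$ are regular singular points of
(\ref{sch}). By Fuchs' theorem, the solutions are meromorphic near such a
point exactly when the monodromy around it is trivial.

\begin{prop}\label{local}
Let $V,\tilde V\in\mathbf E$ be partners and $z\in\mathbb C$. If the
monodromy around $z$ is trivial for all $\lambda$ for one of them, then the
same holds for the other.
\end{prop}

Indeed, the corresponding operators factorise as
\[
L-\lambda_0=-(D+f)(D-f),\qquad \tilde L-\lambda_0=-(D-f)(D+f).
\]
For $\lambda\ne\lambda_0$ the operator $D-f$ thus maps the solutions of
$L\psi=\lambda\psi$ isomorphically onto those of $\tilde L\phi=\lambda\phi$,
with inverse $(\lambda_0-\lambda)^{-1}(D+f)$. Since $f$ is single-valued, the
two monodromy matrices are conjugate. The case $\lambda=\lambda_0$ follows
because the monodromy matrix depends continuously on $\lambda$.

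To compare our definition of $\mathbf D$ with that of \cite{GV}, recall
Crum's formula \cite{Crum}. Let $\psi_1,\dots,\psi_m$ be linearly independent
eigenfunctions for $V$, let $W_j$ be the Wronskian of the first $j$ of them,
$W_0=1$, and put $V_j=V-2D^2\log W_j$. Then $W_j/W_{j-1}$ is an eigenfunction
for $V_{j-1}$. If all $\psi_i'/\psi_i$ are rational, then so is
$f=D\log(W_j/W_{j-1})$, and $V_j=V_{j-1}-2f'$ is a partner of $V_{j-1}$.
Hence all the Wronskian potentials of \cite{GV} are Darboux equivalent to the
$V_{\nu,l}$ from which they are built.

\section{The invariant}

For $V\in\mathbf E$ we have $V=x^6-\nu x^2+c\,x^{-2}+O(x^{-3})$ at infinity,
where $c=\sum_i k_i(k_i+1)$. Define
\[
J(V)=\nu^2+12c.
\]

\begin{prop}\label{inv}
Partners in $\mathbf E$ have the same value of $J$.
\end{prop}

Indeed, by (\ref{f}) we have $f=\epsilon x^3+n/x+O(x^{-2})$ with
$n=\sum_j r_j$. The coefficients of $x^2$ in the two equations
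(\ref{partners}) give
\begin{equation}\label{nu}
\nu=-\epsilon(2n+3),\qquad \tilde\nu=-\epsilon(2n-3),
\end{equation}
and the coefficient of $x^{-2}$ in $\tilde V=V-2f'$ gives $\tilde c=c+2n$.
Therefore
\[
\nu^2-\tilde\nu^2=24n=12(\tilde c-c),
\]
as claimed.

Note that by (\ref{nu}) the parameter $\nu$ is an odd integer throughout
$\mathbf S$.

\section{Quasi-rational solutions and trivial monodromy}

We now prove parts (i) and (ii) of the theorem.

A potential in $\mathbf E$ never has monodromy at the origin. To see this,
let $l$ be its multiplicity there, take $\mu=-l$ or $\mu=l+1$, and substitute
$x^\mu\sum_{j\ge0}a_jx^{2j}$ with $a_0=1$ into (\ref{sch}). As $V$ is even,
we get a recurrence in which $a_j$ has the coefficient $2j(2j+2\mu-1)$, and
this is non-zero for $j\ge1$. The two resulting Frobenius series form a basis
of meromorphic solutions near $0$.

Let $V\in\mathbf S_0$, and let $\tilde V$ be the partner defined by the
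corresponding eigenfunction. At each non-zero pole of $V$ the residue of $f$
is $-1$, so $\tilde V$ is {\it regular} there by (\ref{tilde}). By
Proposition \ref{local}, $V$ has no monodromy at these points. Hence
$\mathbf S_0\subset\mathbf M$. (For the connection between this property and
the Stieltjes relations see Veselov \cite{Ves}.)

A potential $V_{\nu,l}\in\mathbf S$ has no non-zero poles, so it lies in
$\mathbf M$. Propositions \ref{closed} and \ref{local} carry membership of
$\mathbf S\cap\mathbf M$ along any chain of partners, so
$\mathbf D\subset\mathbf S\cap\mathbf M$. This proves (i).

For (ii) take $V=x^6-x^2$. All its eigenfunctions are entire, so
$V\in\mathbf M$. A quasi-rational one would have $n\ge0$, and then
(\ref{nu}) would give $|\nu|\ge3$. Since $\nu=1$, we have $V\notin\mathbf S$.

\medskip
{\bf Example.} The set $\mathbf S$ itself is not contained in $\mathbf M$.
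The function $(x^2-1)^2\exp(-x^4/4)$ solves (\ref{sch}) with $\lambda=8$ and
\[
V=x^6-11x^2+\frac{2}{(x-1)^2}+\frac{2}{(x+1)^2}.
\]
In the variable $t=x-1$ we have $V-\lambda=2t^{-2}+v_0+v_1t+\dots$ with
$v_1=-33/2$. Substitution of $t^{-1}+a_0+a_1t+\dots$ into (\ref{sch}) gives
$a_0=0$ and then $v_1=0$. So there is no meromorphic solution with exponent
$-1$, and $V\notin\mathbf M$.

\section{Arithmetic of the Darboux classes}

It remains to prove (iii), which we do by evaluating $J$ on the potential
from \cite[section 7]{GV}.

\medskip
{\bf Example.} Put $A=x^2-a$, $B=x^2-b$ and $\psi=(B/A)\exp(-x^4/4)$. From
the identity
\[
\frac{(B/A)''}{B/A}=-2D^2\log A+\frac{AB''-2A'B'+A''B}{AB}
\]
we obtain
\begin{equation}\label{ex}
\frac{\psi''}{\psi}=x^6-3x^2-2D^2\log A
+\frac{4(a-b)x^4-4x^2-2(a+b)}{x^4-(a+b)x^2+ab}.
\end{equation}
Choose $s$ with $3s^4=1$, and define $a,b$ by $a+b=s$, $a-b=1/s$. Then
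$ab=(s^2-s^{-2})/4=-s^2/2$, so $a$ and $b$ are distinct and non-zero, and the
last fraction in (\ref{ex}) is the constant $4/s$. Thus $\psi$ is an
eigenfunction for
\[
U=x^6-3x^2+\frac{2}{(x-\sqrt a)^2}+\frac{2}{(x+\sqrt a)^2}
\]
with simple poles at $\pm\sqrt a$. Hence $U\in\mathbf S_0$, and
\[
J(U)=3^2+12\cdot4=57.
\]

Suppose that $U$ is Darboux equivalent to $V_{\nu,l}$. By Proposition
\ref{closed} we have $V_{\nu,l}\in\mathbf S$, so $\nu$ is an integer and $l$
can be taken to be a non-negative integer. By Proposition \ref{inv},
\[
\nu^2+12\,l(l+1)=57.
\]
This forces $l\le1$, and so $\nu^2=57$ or $\nu^2=33$, which is impossible.
The proof of Theorem \ref{main} is complete.

\medskip
The same method gives a little more if the origin is treated separately. Let
$V\in\mathbf E$ have odd $\nu$ and multiplicity $l$ at the origin. Exactly
one of the numbers $(\nu\pm(2l+1))/4$ is an integer. Let $M$ be its absolute
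value, and let $c_*=c-l(l+1)\ge0$ be the contribution of the non-zero poles
to $c$.

\begin{prop}\label{refined}
Partners in $\mathbf E$ have the same value of $M^2+c_*$. In particular,
this number is a perfect square on $\mathbf D$.
\end{prop}

Indeed, let $\mu$ be the residue of $f$ at $0$, so that $2\mu-1=\pm(2l+1)$.
The sum $q=n-\mu$ of the other residues is even, because $f$ is odd. By
(\ref{nu}) we have $-\epsilon\nu-(2\mu-1)=2q+4$, so $M=|1+q/2|$. Replacing
$f$ by $-f$ gives $\tilde M=|1-q/2|$. Hence
$M^2-\tilde M^2=2q=\tilde c_*-c_*$. Finally, $c_*=0$ for $V_{\nu,l}$.

It follows that both inclusions in the theorem are proper for {\it every}
multiplicity $l\ge0$ at the origin. On the one hand, $V_{2l+1,l}\in\mathbf M$
has $M=c_*=0$. A partner would have $q=-2$ and $\tilde c_*=-4<0$, so
$V_{2l+1,l}\notin\mathbf S$.

On the other hand, multiply $\psi$ in the example by $x^{-l}$. This adds
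$2lx^2+l(l+1)/x^2$ to the right-hand side of (\ref{ex}), and $4l(a-b)$ to the
numerator of its last fraction. With $a,b$ defined by $s$ as before, that
fraction is constant when $3s^4-4ls^2=1$. We still have $ab\ne0$, since
$s^4=1$ would force $l=\pm1/2$. The resulting potential lies in $\mathbf S_0$
and has $\nu=3-2l$, $M=1$ and $c_*=4$. As $5$ is not a square, it does not
belong to $\mathbf D$.

\section{Concluding remarks}

On the potentials $V_{\nu,l}$ we have $J+3=\nu^2+3(2l+1)^2$. This quadratic
form is preserved by the Weyl group of $SU(3)$ which Dorey, Dunning and Tateo
\cite{DDT} found among the spectral equivalences of the sextic oscillator.
Proposition \ref{inv} extends it to potentials with arbitrarily many poles.
One can also regard $J$ as an analogue of the KdV integrals, whose
conservation under Darboux transformations is well known: the coefficient of
$x^{-1}$ in the expansion of $V^{7/6}$ at infinity is $7J/72$.

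Proposition \ref{refined} explains the arithmetic of the pole numbers found
in \cite{GV}. There, $m$ steps from a potential $V_{\nu,l}$ with parameter
$M_0$ lead to $M=|M_0-2m|$ and $c_*=4m(M_0-m)$, in agreement with
$M^2+c_*=M_0^2$.

We have neither used nor settled the conjecture of \cite{GV} that the
non-zero roots of the Wronskians are simple. The separate results of that
paper on the time-dependent equation are not considered here.

\end{document}
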